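\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Qu}{\mathrm{Q}}
\newcommand{\COV}{\mathrm{COV}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp noise sensitivity of percolation under arbitrary resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

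\begin{document}
\maketitle

\begin{abstract}
Consider critical percolation on the hexagonal lattice, and resample each hexagon with its own probability. For every choice of these probabilities, we compute up to constants the covariance between the crossing of a square before and after the resampling. When the probabilities are all equal, this is the sharp noise sensitivity theorem of Garban, Pete and Schramm. We deduce that resampling a set of hexagons decorrelates the crossing if and only if the pivotal set is unlikely to be non-empty and to miss this set, and that both properties are equivalent to an explicit capacity condition.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Sensitivity to an inhomogeneous noise}

Let $\mathcal H$ be the set of faces of the hexagonal lattice, scaled so that neighbouring centres are at Euclidean distance $1$. Let $X\in\{0,1\}^{\mathcal H}$ be a uniform colouring, with $1$ for black and $0$ for white. We write $g_n$ for the indicator of a black left-right crossing of $[0,n]^2$. It depends on the set $\mathcal H_n$ of hexagons meeting this square.

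A \emph{profile} is a family $\bt=(t_i)\in[0,1]^{\mathcal H}$. Put each hexagon $i$ in a random set $R$ with probability $t_i$, independently of everything else, and let $Y$ be obtained from $X$ by drawing new colours on $R$. We set
\[
\Qu_\bt(f)=\E[f(X)f(Y)],\qquad \COV_\bt(f)=\Qu_\bt(f)-\E[f(X)]^2,
\]
and $\Qu_\bt(A)=\Qu_\bt(\one_A)$ for an event $A$. A number $t$ stands for the constant profile.

Constant profiles are well understood. After the works \cite{BKS99,SS10}, Garban, Pete and Schramm \cite{GPS10} found the order of $\COV_t(g_n)$, and Tassion and Vanneuville \cite{TV20} gave a second proof, based on differential inequalities. With the four-arm asymptotics of \cite{DGLZ22}, the result reads
\begin{equation}\label{eq:GPS}
\COV_t(g_n)\asymp(1-t)\,(tn^{3/4})^{-2/3},\qquad n^{-3/4}\le t\le1 .
\end{equation}

For other profiles, the decorrelation results that we know of are sufficient conditions. By \cite[Section 8.2]{GPS10}, the covariance tends to $0$ if one resamples a set that meets every disc of radius $n^{3/8-\varepsilon}$. Galicza and Pete \cite{GP20} showed that it is also enough to resample all but $o(n^2)$ bits. Garban, Holden, Sep\'ulveda and Sun \cite{GHSS19} treated rates given by a Gaussian multiplicative chaos. In this paper, we extend \eqref{eq:GPS} to all profiles.

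We need some notation. Distances are measured in the sup norm, between centres in the case of hexagons. A square $B$ is always closed and parallel to the axes. We write $r_B$ for its side, and we identify it with the set of hexagons that meet it. A set $D$ of hexagons is \emph{pivotal} for a function if recolouring $D$ can change its value. When no function is named, it is $g_n$. We put
\[
p(D)=\Pro[D\text{ is pivotal in }X],\qquad p(i)=p(\{i\}).
\]
These are classical quantities which do not involve the noise. For instance, $p(B)\asymp(r_B/n)^{5/4}$ for squares in the bulk of $[0,n]^2$.

Let $G(i,j)=(1+|i-j|)^{-5/4}$. We measure the strength of the noise in a square $B$ by the \emph{relative capacity}
\begin{equation}\label{eq:cap}
\kappa_\bt(B)=r_B^{-5/4}\max\Big\{\sum_{i\in B}\mu_i\ :\ 0\le\mu_i\le t_i,\quad \sum_{i\in B}\mu_iG(i,j)\le1\text{ for all }j\in\mathcal H\Big\}.
\end{equation}
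Weights $\mu$ satisfying these constraints are called \emph{admissible}. If $\bt=\one_W$, the maximum is the Riesz capacity of order $5/4$ of $W\cap B$.

The \emph{dyadic squares} are the squares of side at least $1$ obtained from $[0,n]^2$ by repeated division into four, $[0,n]^2$ included. Given $\theta>0$, a dyadic square $B$ is \emph{light} if $\kappa_\bt(B)\le\theta$, and \emph{heavy} otherwise.

\begin{theorem}[Sharp noise sensitivity for all profiles]\label{thm:main}
There is $\theta_0>0$ such that the following holds for every $\theta\in(0,\theta_0]$. For every $n\ge1$ and every profile $\bt$,
\begin{equation}\label{eq:main}
\COV_\bt(g_n)\ \asymp\ \sum_{i\in\mathcal H_n}(1-t_i)\,p(i)^2+\sum_{B\ \mathrm{light}}p(B)^2,
\end{equation}
with constants that depend only on $\theta$.
\end{theorem}

\begin{remark}
For a constant profile, $\kappa_t(B)\asymp\min(1,tr_B^{3/4})$, and \eqref{eq:main} reduces to \eqref{eq:GPS}. As a second example, resample the hexagons that meet a family of vertical lines with a large spacing $k\le n/2$. Constant weights on these hexagons show that $\kappa_\bt(B)\asymp\min(1,r_B^{3/4}/k)$ when $r_B\ge2k$. Hence the covariance has order $\min(1,k^{2/3}n^{-1/2})$, and it tends to $0$ exactly when $k=o(n^{3/4})$. The condition from \cite{GPS10} recalled above stops at $k\approx n^{3/8}$.
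\end{remark}

\subsection{Decorrelation and the pivotal set}

Let $\Piv$ be the set of pivotal hexagons of $X$. The usual explanation of \eqref{eq:GPS} is that the crossing decorrelates when the noise starts to hit $\Piv$. Our second theorem shows that this explanation is an exact criterion, whatever the noise. Fix $\theta\le\theta_0$. The \emph{sensitivity length} $\ell(\bt)$ is the largest side of a light square, or $1$ if there is no light square.

\begin{theorem}\label{thm:criterion}
For any sequence of profiles $(\bt_n)$, the following are equivalent as $n\to\infty$:
\begin{itemize}
\item[(i)] $\COV_{\bt_n}(g_n)\to0$;
\item[(ii)] $\ell(\bt_n)/n\to0$;
\item[(iii)] $\Pro[\Piv\ne\emptyset,\ \Piv\cap R=\emptyset]\to0$.
\end{itemize}
\end{theorem}

The product structure of the noise can then be dropped.

\begin{corollary}\label{cor:general}
Let $R_n\subseteq\mathcal H_n$ be random sets with arbitrary laws, independent of $X$, and let $Y_n$ be obtained by drawing new colours on $R_n$. Then
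\[
\mathrm{Cov}(g_n(X),g_n(Y_n))\to0\quad\Longleftrightarrow\quad\Pro[\Piv\ne\emptyset,\ \Piv\cap R_n=\emptyset]\to0,
\]
and both hold if and only if $\ell(\one_{R_n})/n\to0$ in probability.
\end{corollary}

The equivalence of (i) and (iii) is false for general increasing functions, as majority shows. For crossings, (i) is the analogue of (iii) for the spectral sample of \cite{GPS10}. The two conditions thus agree although the laws of the spectral sample and of $\Piv$ are asymptotically singular \cite{Shm26}.

\subsection{Organization of the paper}

Section~\ref{sec:sketch} outlines the argument and its sources. Sections~\ref{sec:russo} and~\ref{sec:inputs} contain general formulas and the percolation estimates that we quote. The main differential inequality is in Section~\ref{sec:diff}, and it gives the upper bound of Theorem~\ref{thm:main} in Section~\ref{sec:upper}. Section~\ref{sec:light} studies light squares, and Section~\ref{sec:lower} deduces the lower bound. Theorem~\ref{thm:criterion} and Corollary~\ref{cor:general} are proved in Section~\ref{sec:piv}.

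\paragraph{Conventions.} The positive constants $c,C$ may change from line to line. They never depend on $n$, on the profile or on the squares considered, and they depend on $\theta$ only in Sections~\ref{sec:upper} and~\ref{ssec:heavy}. We write $\Lambda(x,r)=x+[-r,r]^2$, and $\Ann(x,r,\rho)=\Lambda(x,\rho)\setminus\Lambda(x,r)$ as a set of hexagons. The square $\lambda B$ has the same centre as $B$ and side $\lambda r_B$.

\section{Discussion and sketch of proof}\label{sec:sketch}

\subsection{Sketch of proof}

Write
\[
F_\bt(D)=\Qu_\bt(D\text{ is pivotal}),\qquad F_\bt(i)=F_\bt(\{i\}).
\]
This is increasing in $D$ and does not depend on the values of $\bt$ on $D$. The derivative of $\COV_\bt(g_n)$ in $t_i$ is $-F_\bt(i)/4$.

For the upper bound, we prove that $F_\bt(i)\le Cr_B^{-5/4}F_\bt(B)$ for all $i\in B$, and that the reverse inequality holds near the centre of $B$ as long as the noise in $B$ has bounded potential. Admissible weights of total mass of order $r_B^{5/4}$ can therefore be traded for the constant noise $cr_B^{-3/4}$ on $B$, without decreasing the covariance. No multiplicative constant is lost in this trade, so we can make it in every square of a partition adapted to $\bt$. The resulting profile is then compared, one hexagon at a time, with constant profiles.

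For the lower bound, we show that the colours in a square $B$ alone account for a variance of order $p(B)^2$, and that the noise removes at most $C\kappa_\bt(B)p(B)^2$ of it. The second statement requires us to build admissible weights out of the damage done by the noise. The same construction bounds the probability of resampling a pivotal hexagon, and this leads to Theorem~\ref{thm:criterion}.

\subsection{Further connections with other works}

\paragraph{Differential inequalities.} Differentiating in the noise, and bounding the result by arm events for two configurations, is the method of \cite{TV20}, itself modelled on \cite{Kes87}. Trading one parameter for another by comparing partial derivatives goes back to Aizenman and Grimmett \cite{AG91}. We use the case of constant profiles as an input and do not reprove it.

\paragraph{Capacity.} In Section~\ref{sec:light}, we bound the energy of a first-hit measure on an ordered tree. This idea comes from the proof of Lyons' theorem \cite{Lyo92} given by Benjamini, Pemantle and Peres \cite{BPP95}. The Markov property used there is replaced here by a gluing of faces, a tool taken from \cite{GPS13}. Condition (ii) has the same form as Molchanov's criterion for Schr\"odinger operators, see \cite{MS05}.

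\section{Margulis--Russo formulas for profiles}\label{sec:russo}

Let $f$ depend on finitely many hexagons. Let $\nabla_if$ be half the difference between its values with $i$ black and with $i$ white. The Fourier--Walsh expansion gives
\begin{equation}\label{eq:fourier}
\Qu_\bt(f)=\sum_S\widehat f(S)^2\prod_{i\in S}(1-t_i),\qquad-\frac{\partial}{\partial t_i}\Qu_\bt(f)=\Qu_\bt(\nabla_if)\ge0
\end{equation}
(see also \cite[Section 3]{TV20}). So $\Qu_\bt(f)$ is affine and non-increasing in each $t_i$. In particular, $\Qu_\bt(A)\le\Pro[A]$. Note also that $\Qu_\bt$ is multiplicative over events that depend on disjoint sets of hexagons.

If $f$ is Boolean and increasing in the colour of $i$, then $2\nabla_if$ is the indicator that $i$ is pivotal for $f$. Given an ordering of the hexagons, let $\bt_{<i}$ be equal to $\bt$ before $i$ and to $0$ elsewhere. Suppose that $\bw$ and $\bt$ have disjoint supports, and that $f$ is Boolean and increasing on the support of $\bt$. Adding the coordinates of $\bt$ one by one, we get
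\begin{equation}\label{eq:telescope}
\Qu_\bw(f)-\Qu_{\bw+\bt}(f)=\frac14\sum_it_i\,\Qu_{\bw+\bt_{<i}}(i\text{ is pivotal for }f).
\end{equation}

\begin{lemma}\label{lem:general}
Let $f$ be a non-zero Boolean function.
\begin{itemize}
\item[(a)] If $\bt$ and $\bt'$ agree outside $D$, then $|\Qu_\bt(f)-\Qu_{\bt'}(f)|\le\Qu_\bt(D\text{ is pivotal for }f)$.
\item[(b)] If $\bw$ and $\bv$ have disjoint supports and $\bv\le1/2$, then
\[
\Qu_{\bw+\bv}(f)\ge\Qu_\bw(f)\exp\Big(-2\sum_kv_k\frac{\Qu_\bw(\nabla_kf)}{\Qu_\bw(f)}\Big).
\]
\item[(c)] For every profile $\bv$, we have $\COV_\bv(g_n)\le\sum_i\int_{v_i}^1F_u(i)\,du$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Condition on $X$ and $Y$ outside $D$. Unless $D$ is pivotal in both, the conditional expectation of $f(X)f(Y)$ does not depend on the noise in $D$.

(b) Give $S$ a probability proportional to $\widehat f(S)^2\prod_{i\in S}(1-w_i)$. If $w_k=0$, then $k\in S$ has probability $\Qu_\bw(\nabla_kf)/\Qu_\bw(f)$. Now use $1-v_k\ge e^{-2v_k}$ and Jensen's inequality.

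(c) Integrate \eqref{eq:fourier} along the profiles $\max(\bv,u)$, $u\in[0,1]$, and use $F_{\max(\bv,u)}(i)\le F_u(i)$.
\end{proof}

\section{Arm events and quasi-multiplicativity}\label{sec:inputs}

This section lists the known results that we use. Let $A_x(r,\rho)$ be the event that four arms of alternating colours cross $\Ann(x,r,\rho)$. For a hexagon $i$ in a square $B$, let $A_i(B)$ be the event that four such arms join neighbours of $i$ to $\partial B$, and put $A_i(\rho)=A_i(\Lambda(i,\rho))$.

\subsection{One configuration}

By \cite{SW01,DGLZ22} and quasi-multiplicativity, there is $C_1\ge1$ such that, for $1\le r\le\rho$,
\begin{equation}\label{eq:four}
C_1^{-1}(r/\rho)^{5/4}\le\Pro[A_x(r,\rho)]\le C_1(r/\rho)^{5/4},\qquad\Pro[A_i(\rho)]\asymp\rho^{-5/4}.
\end{equation}

Let $x$ be within distance $1$ of $[0,n]^2$, and put $p(x,r)=p(\Lambda(x,r))$. Let $\mathcal A_x(r,\rho)$ be the event that the colouring of $\Ann(x,r,\rho)$ can be completed into a configuration where $\Lambda(x,r)$ is pivotal. This event forces four arms in the plane up to the distance from $x$ to the boundary, then three arms in a half-plane up to the distance to the nearest corner, then two arms in a quarter-plane. The corresponding exponents are $5/4$, $2$ and $2$. By separation of arms, $p(x,r)$ is comparable to the product of these three probabilities over the scales from $r$ to $n$ (see \cite{Kes87,Nol08,GPS10,GS14}). Hence, for $1\le r\le\rho\le Cn$,
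\begin{gather}
p(x,2r)\le Cp(x,r),\qquad\Pro[\mathcal A_x(r,\rho)]\asymp\frac{p(x,r)}{p(x,\rho)}\le C(r/\rho)^{5/4},\label{eq:static}\\
\Pro[\mathcal A_x(r,\rho)]\le C(r/\rho)^{3/2}\quad\text{if }\operatorname{dist}(x,\partial[0,n]^2)\le r.\label{eq:boundary}
\end{gather}
By local modification, $p(i)\asymp p(i,1)$ unless $p(i)=0$. (The exception concerns hexagons that barely meet $[0,n]^2$.)

\subsection{Two configurations}

We use three results. The first two are proved in \cite[Section 5]{GPS10} when the resampled set is an arbitrary deterministic set, and they pass to profiles by conditioning on $R$.

The first is a case of quasi-multiplicativity for two configurations (see also \cite[Lemma 4.2 and Remark 4.3]{TV20}). If $\bt$ vanishes outside $\Lambda(i,4r)$ and $\rho\ge r\ge1$, then
\begin{equation}\label{eq:out}
\Qu_\bt(A_i(\rho))\ge c(r/\rho)^{5/4}\,\Qu_\bt(A_i(r)).
\end{equation}
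The second is the first moment estimate \cite[Proposition 5.2 and (5.10)]{GPS10}. If $B\subseteq[0,n]^2$ is a square whose side exceeds a universal constant, and $\bt$ vanishes on $B$, then
\begin{equation}\label{eq:in}
F_\bt(j)\ge c\,r_B^{-5/4}F_\bt(B)\qquad\text{for all }j\in\tfrac14B.
\end{equation}
The third is \cite[Theorem 1.4]{TV20} for the four-arm event. For a constant profile $u$,
\begin{equation}\label{eq:TV}
\Qu_u(A_x(r,\rho))\le C(r/\rho)^{5/2}\qquad\text{if }\rho\ge r\ge u^{-4/3}.
\end{equation}
We fix a universal $r_0\ge1000$ such that \eqref{eq:in} holds for sides at least $r_0/10$.

\subsection{Faces}\label{ssec:faces}

We recall a standard construction, see \cite{GPS13,DGLZ22}. Suppose that $2k\ge4$ interfaces cross an annulus. Explore all the interfaces that start from its inner boundary, until they leave the annulus. The revealed hexagons that border the unbounded unrevealed region form a circuit, the \emph{inner circuit}. It consists of $2k$ monochromatic arcs of alternating colours, called \emph{faces}, which meet at the outer endpoints of the crossing interfaces. Given this circuit and the colours on and inside it, the colours outside are independent and uniform. Exploring from the outer boundary gives in the same way the \emph{outer circuit}, with independent uniform colours inside.

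The annulus is \emph{$\eta$-separated} if, on each of its two boundaries, the endpoints of the crossing interfaces are at mutual distance at least $\eta$ times the radius of that boundary. The next two facts are the usual separation and extension lemmas, see \cite{Kes87} and \cite[Appendix A]{SS10}.
\begin{itemize}
\item[(F1)] An annulus whose radii have ratio at least $3/2$ is $\eta$-separated with a probability that tends to $1$ as $\eta\to0$, uniformly in the annulus.
\item[(F2)] Condition on the inner circuit of an $\eta$-separated annulus of outer radius $r$, large in terms of $\eta$. Any four faces of alternating colours are joined to distance $\rho\ge r$ by disjoint arms with probability at least $c(\eta)(r/\rho)^{5/4}$.
\end{itemize}

Let $L$ be a large universal power of $2$. An annulus of ratio $L$ is \emph{good} if it is $\eta$-separated and crossed by exactly four interfaces. Either exploration determines whether this is so. The annulus is \emph{bad} if it has four alternating arms but is not good. The six-arm exponent is $35/12>5/2$ \cite{SW01}, so by (F1) we can fix $\eta=\eta(L)$ such that
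\begin{equation}\label{eq:bad}
\Pro[\text{the annulus is bad}]\le L^{-5/2}.
\end{equation}

For a circuit $\Theta$ with four faces, let $U_\Theta=1$ if the black faces are joined by a black path inside $\Theta$. Otherwise the white faces are joined, and we let $U_\Theta=0$. Four alternating arms that cross $\Theta$ meet one face each. So the hexagon or square from which they start is pivotal for $U_\Theta$. Conversely, a hexagon that is pivotal for $U_\Theta$ has four arms to the faces. If $\Theta$ lies inside $[0,n]^2$, then $g_n$ depends on the colours inside $\Theta$ only through $U_\Theta$.

Let $\Theta$ be the outer circuit of a good annulus with hole $\Lambda$. Let $\Theta_1,\Theta_2$ be the inner circuits of two good annuli with disjoint outer squares $\Lambda_1,\Lambda_2\subset\Lambda$. We say that the three circuits are \emph{wired} if the region between them contains the following paths:
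\begin{itemize}
\item three disjoint black paths, from $\Theta$ to $\Theta_1$, from $\Theta_1$ to $\Theta_2$ and from $\Theta_2$ to $\Theta$, using each of the six black faces once;
\item for each white face of $\Theta$, white paths to a white face of $\Theta_1$ and to a white face of $\Theta_2$.
\end{itemize}
In this case, whatever the colours inside $\Theta_1$ and $\Theta_2$,
\begin{equation}\label{eq:series}
U_\Theta=U_{\Theta_1}U_{\Theta_2}.
\end{equation}
The Russo--Seymour--Welsh (RSW) theorem, applied in disjoint corridors, gives the last fact.
\begin{itemize}
\item[(F3)] Suppose that the sides of $\Lambda_1,\Lambda_2$ and the mutual distances of $\Lambda_1,\Lambda_2,\partial\Lambda$ are at least $\varepsilon r_\Lambda$, and that $r_\Lambda$ is large in terms of $\varepsilon$. Given the three circuits, they are wired with probability at least $c(\varepsilon)$.
\end{itemize}

\section{Differential inequalities}\label{sec:diff}

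Estimate \eqref{eq:in} assumes that there is no noise in $B$. We first derive from it a statement that holds for every profile.

\begin{lemma}\label{lem:doubling}
Let $\lambda\ge1$. For every profile $\bt$ and every square $B\subseteq[0,n]^2$ of side at least $r_0/2$, we have $F_\bt(\lambda B)\le C(\lambda)F_\bt(B)$.
\end{lemma}

\begin{proof}
By iteration, it is enough to prove that $F_\bt(B)\le CF_\bt(B')$ for squares $B'\subseteq B\subseteq[0,n]^2$ with $r_{B'}\ge r_B/2$. Conditioning on $R$, we may assume that $\bt=\one_W$. Let $\bw=\one_{W\setminus B}$, and choose $j\in\frac14B$ with $\Lambda(j,r_B/20)\subseteq B'$. By \eqref{eq:in} and independence,
\[
c\,r_B^{-5/4}F_\bw(B)\le F_\bw(j)\le Cr_B^{-5/4}F_\bw(B').
\]
Let $\phi$ and $\Phi$ be the conditional probabilities that $B'$ and $B$ are pivotal, given the colours outside $W\setminus B$. Then $\E[\Phi^2]=F_\bw(B)=F_\bt(B)$, and the last display says that $\E[\phi^2]\ge c\,\E[\Phi^2]$. Moreover $\phi\le\Phi$, and $\Phi$ does not depend on the colours in $B$. If $\bar\phi$ is the average of $\phi$ over these colours, then
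\[
c\,\E[\Phi^2]\le\E[\phi\Phi]=\E[\bar\phi\,\Phi]\le\E[\bar\phi^2]^{1/2}\,\E[\Phi^2]^{1/2}.
\]
We conclude because $\E[\bar\phi^2]=F_{\one_{W\cup B}}(B')\le F_\bt(B')$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $B\subseteq[0,n]^2$ be a square of side $r\ge r_0$, and let $\bv$ be a profile.
\begin{itemize}
\item[(a)] For every $i\in B$, we have $F_\bv(i)\le Cr^{-5/4}F_\bv(B)$.
\item[(b)] Let $j\in\frac18B$. If $\bv\le1/2$ on $\frac12B$ and $\sum_{k\in\frac12B}v_kG(k,j)\le1$, then $F_\bv(j)\ge cr^{-5/4}F_\bv(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $i$ is pivotal, then $\mathcal A_i(1,r)$ holds and $4B$ is pivotal. These events depend on disjoint sets. Apply \eqref{eq:static} and Lemma~\ref{lem:doubling}.

(b) Let $f$ be the indicator that $j$ is pivotal. Let $\bw$ be $0$ on $\frac12B$ and equal to $\bv$ elsewhere. By \eqref{eq:in} and Lemma~\ref{lem:doubling},
\[
\Qu_\bw(f)\ge cr^{-5/4}F_\bw(\tfrac12B)\ge cr^{-5/4}F_\bv(B).
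\]
Let $k\in\frac12B$ and $d=|j-k|$. If $\nabla_kf\ne0$, then each of $j,k$ is pivotal for some colour of the other. So $A_j(d/3)$ and $A_k(d/3)$ hold, $A_j(2d,r/4)$ holds if $2d\le r/4$, and $B$ is pivotal. These events depend on disjoint sets (we omit the first two when $d$ is bounded). Therefore
\begin{equation}\label{eq:twopoint}
\Qu_\bw(\nabla_kf)\le C\,G(k,j)\,r^{-5/4}F_\bv(B).
\end{equation}
The right-hand side is at most $CG(k,j)\Qu_\bw(f)$, and Lemma~\ref{lem:general}(b) gives $\Qu_\bv(f)\ge c\,\Qu_\bw(f)$.
\end{proof}

For a dyadic square $B$ of side at least $r_0$, let $B^*\subset\frac18B$ be the dyadic square of side $r_B/16$ whose lower left corner is the centre of $B$. The next proposition is the key to the upper bound.

\begin{proposition}[Spreading the noise]\label{prop:spread}
There is $\gamma=\gamma(\theta)>0$ with the following property. Let $B$ be a dyadic square of side $r\ge r_0$ such that $B^*$ is heavy for $\bt$, and let $\frac12B\subseteq D\subseteq B$. Let $\bt'$ be equal to $\gamma r^{-3/4}$ on $D$ and to $\bt$ elsewhere. Then
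\[
\COV_\bt(g_n)\le\COV_{\bt'}(g_n).
\]
\end{proposition}

\begin{proof}
Take admissible weights $\mu$ on $B^*$ with total mass at least $\theta(r/16)^{5/4}$. For $u\in[0,1]$, let $\bv(u)$ be equal to $\bt$ outside $D$, and put
\[
v_i(u)=(1-u)\frac{\mu_i}2+u\gamma r^{-3/4},\qquad i\in D.
\]
Since $\sum_{k\in B}G(k,j)\le Cr^{3/4}$, the assumptions of Lemma~\ref{lem:local}(b) hold if $\gamma$ is small. By \eqref{eq:fourier} and both parts of that lemma,
\[
4\frac{d}{du}\Qu_{\bv(u)}(g_n)=\frac12\sum_{j\in B^*}\mu_jF_{\bv(u)}(j)-\gamma r^{-3/4}\sum_{i\in D}F_{\bv(u)}(i)\ge(c\theta-C\gamma)F_\bt(B).
\]
This is non-negative for small $\gamma$. It remains to note that $\bv(0)\le\bt$ and $\bv(1)=\bt'$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We need a version of \eqref{eq:TV} that holds up to the sides and corners of $[0,n]^2$.

\begin{lemma}\label{lem:uniform}
For every $x\in\mathcal H_n$, $u\in(0,1]$ and $r\ge u^{-4/3}$, we have $F_u(\Lambda(x,r))\le Cp(x,r)^2$.
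\end{lemma}

\begin{proof}
By \eqref{eq:static}, we may assume that $r\ge r_0$. Put $\Lambda_k=\Lambda(x,2^kr)$ and $q_k=F_u(\Lambda_k)/p(\Lambda_k)^2$, so that $q_k=1$ for large $k$. Let $\bu^l$ be the profile equal to $1$ on $\Lambda_l$ and to $u$ elsewhere. Fix $k\ge0$. By Lemma~\ref{lem:doubling},
\begin{equation}\label{eq:start}
F_u(\Lambda_k)\le F_{\bu^{k+2}}(\Lambda_{k+2})\le CF_{\bu^{k+2}}(\Lambda_k).
\end{equation}
For large $l$, we have $F_{\bu^l}(\Lambda_k)=p(\Lambda_k)^2$. We now bound the increments in $l$.

Let $l\ge k+2$. Cover $(\Lambda_{l+1}\setminus\Lambda_l)\cap\mathcal H_n$ by squares $\Lambda(y,r)$, where $y$ runs over a maximal $r$-separated subset of this set. Suppose that $\Lambda(y,r)$ is pivotal for the indicator of $\{\Lambda_k\text{ is pivotal}\}$. Then each of the squares $\Lambda_k$ and $\Lambda(y,r)$ is pivotal for $g_n$ for some colouring of the other. So the three events
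\[
\mathcal A_x(2^kr,2^{l-1}r),\qquad\mathcal A_y(r,2^{l-2}r),\qquad\{\Lambda_{l+2}\text{ is pivotal}\}
\]
hold. They depend on disjoint sets, and the first set is fully resampled under $\bu^l$. We pass from $\bu^l$ to $\bu^{l+1}$ one square at a time. Lemma~\ref{lem:general}(a) and \eqref{eq:static} give
\[
F_{\bu^l}(\Lambda_k)-F_{\bu^{l+1}}(\Lambda_k)\le C\,p(\Lambda_k)^2\,q_{l+2}\sum_y\Qu_u\big(\mathcal A_y(r,2^{l-2}r)\big).
\]
Group the points $y$ according to the order $2^mr$ of their distance to $\partial[0,n]^2$, truncated so that $0\le m\le l$. Group $m$ has at most $C2^{l+m}$ points. Using \eqref{eq:TV} below the scale $2^mr$ and \eqref{eq:boundary} above it, we bound the sum over $y$ by
\[
C\sum_{m=0}^l2^{l+m}\,2^{-5m/2}\,2^{-3(l-m)/2}\le Cl\,2^{-l/2}.
\]
Together with \eqref{eq:start}, this shows that $q_k\le C+\sum_{l>k}\epsilon_lq_l$, where $\epsilon_l=Cl2^{-l/2}$. By downward induction, $q_k\le C\prod_{l>k}(1+\epsilon_l)$. Hence $q_0\le C$.
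\end{proof}

Let $B$ be a dyadic square of side $r$, let $i\in B$ and let $u\ge\gamma r^{-3/4}$. Then $\rho=u^{-4/3}$ is at most $Cr$. By independence, Lemma~\ref{lem:uniform} and \eqref{eq:static},
\[
F_u(i)\le C\rho^{-5/4}p(i,\rho)^2\le Cu^{-5/3}r^{-5/2}p(B)^2.
\]
Integrating in $u$ and summing over $i$, we obtain
\begin{equation}\label{eq:cell}
\sum_{i\in B}\int_{\gamma r^{-3/4}}^1F_u(i)\,du\le Cp(B)^2.
\end{equation}
The same lemma gives
\begin{equation}\label{eq:site}
F_u(i)\le Cp(i)^2\qquad\text{for }u\ge1/2,
\end{equation}
where both sides vanish if $p(i)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound]
If $n<2r_0$, then each $p(i)$ is either $0$ or at least $c$, and Lemma~\ref{lem:general}(c) gives the bound. If some square of side $n/32$ is light, the right-hand side of \eqref{eq:main} is at least $c$. We exclude these two cases.

Consider the dyadic squares $B$ that have side less than $2r_0$ or contain a light square of side $r_B/32$. We call the maximal ones \emph{cells}. The cells tile $[0,n]^2$ and have side at least $r_0$. The parent of a cell $B$ contains no light square of side $r_B/16$, so $B^*$ is heavy. Assign each hexagon of $\mathcal H_n$ to one cell that it meets, and let $D_B$ be the set of hexagons assigned to $B$.

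A cell $B$ is \emph{saturated} if $r_B<2r_0$ and $t_i\ge1/2$ for all $i\in B$ with $p(i)>0$. Apply Proposition~\ref{prop:spread} with $D=D_B$ to each unsaturated cell in turn. This is possible because a change in one cell does not affect $B^*$ for another cell $B$. We get $\COV_\bt(g_n)\le\COV_\bv(g_n)$, where $\bv=\gamma r_B^{-3/4}$ on $D_B$ for each unsaturated cell $B$, and $\bv=\bt$ elsewhere. By Lemma~\ref{lem:general}(c), \eqref{eq:cell} and \eqref{eq:site},
\[
\COV_\bv(g_n)\le C\sum_i(1-t_i)p(i)^2+C\sum_{B\text{ unsaturated}}p(B)^2.
\]
An unsaturated cell $B$ of side at least $2r_0$ contains a light square $b$ with $p(B)\le Cp(b)$. A smaller one contains a hexagon $i$ with $t_i<1/2$ and $p(B)\le Cp(i)$. Each $b$ and each $i$ is used a bounded number of times, and the upper bound follows.
\end{proof}

\section{Stability in light squares}\label{sec:light}

Let $b$ be a square whose hexagons are ordered, let $\bt$ be a profile supported in $b$, and let $\lambda\ge3$. We measure the effect of the noise in two ways:
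\[
a^\lambda_{\mathrm S}(b)=\sum_{i\in b}t_i\,\Qu_{\bt_{<i}}(A_i(\lambda b)),\qquad
a^\lambda_{\mathrm P}(b)=\Pro\big[\exists i\in R:\ X_i=1,\ X\in A_i(\lambda b)\big].
\]
The first controls stability, through \eqref{eq:telescope}, and the second controls the hitting of pivotal hexagons. We treat both at once, as \emph{case S} and \emph{case P}. We drop the index when a statement holds in both cases, and we write $a=a^3$.

\begin{proposition}\label{prop:cap}
For every square $B$ of side at least $1$, there is an ordering of its hexagons such that $a(B)\le C\kappa_\bt(B)$ for every profile $\bt$ supported in $B$.
\end{proposition}

\subsection{Switches}

We say that $b$ is a \emph{switch} if the annulus $3Lb\setminus3b$ is good and its inner circuit $\Theta_1$ satisfies:
\begin{itemize}
\item in case S, $U_{\Theta_1}(X)=1$ and $U_{\Theta_1}(Y)=0$;
\item in case P, some hexagon of $R\cap b$ is black and pivotal for $U_{\Theta_1}$ in $X$.
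\end{itemize}
In both cases, $U_{\Theta_1}(X)=1$.

\begin{lemma}\label{lem:switch}
If $r_b$ exceeds a universal constant, then $\Pro[b\text{ is a switch}]\ge c\,a(b)$. In particular, $a(b)\le C$.
\end{lemma}

\begin{proof}
We first show that, with $c_0$ independent of $L$,
\begin{equation}\label{eq:extend}
a^{3L}(b)\ge c_0L^{-5/4}a(b).
\end{equation}
In case S, this is \eqref{eq:out} applied to each term, with $r=r_b/2$.

In case P, we adapt Kesten's summation over scales. By (F1), fix $\eta_0$ such that an annulus of ratio $3/2$ fails to be $\eta_0$-separated with probability at most $1/20$. Divide $b$ repeatedly into four, down to a large constant side. For a square $b'$ of generation $k$, define $a(b')$ by restricting $\bt$ to $b'$. Let $a'(b')$ be the probability that the event defining $a(b')$ holds and that $3b'\setminus2b'$ is $\eta_0$-separated. The children $b''$ of $b'$ satisfy $3b''\subseteq2b'$, so by independence
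\[
a(b')\le a'(b')+\frac1{20}\sum_{b''}a(b'').
\]
By (F2), $a'(b')\le C(2^kL)^{5/4}a^{3L}(b)$. In the last generation, the same bound holds for $a(b')$, because $a(b')\le\sum_{i\in b'}t_i$ and $a^{3L}(b)\ge ct_i(Lr_b)^{-5/4}$ for each $i$. Iterating, we get
\[
a(b)\le CL^{5/4}a^{3L}(b)\sum_{k\ge0}\big(4\cdot2^{5/4}/20\big)^k,
\]
which proves \eqref{eq:extend}.

There is no noise in $3Lb\setminus3b$. By \eqref{eq:bad} and independence, the configurations where this annulus is bad contribute at most $L^{-5/2}a(b)$ to $a^{3L}(b)$. We require $c_0L^{5/4}\ge2$. Then the configurations where it is good contribute at least $c\,a(b)$. In these, $A_i(3Lb)$ implies that $i$ is pivotal for $U_{\Theta_1}$. This settles case P. In case S, apply \eqref{eq:telescope} with $\bw=0$ to $f=\one_{\mathrm{good}}U_{\Theta_1}$: its left-hand side is the probability that $b$ is a switch.
\end{proof}

\subsection{Accumulation over scales}

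Fix an integer $K$ with $K^{5/4}\ge2(23L)^2$; in particular $K\ge8L$. Let $r_*$ be a constant, large in terms of $K$. Consider a point $x$ and squares $b_1,\dots,b_N$, of decreasing sides $s_l\ge r_*$, such that the centre of $b_l$ is at distance between $10Ls_l$ and $2Ks_l$ from $x$. Assume that the annuli
\[
T_l=\Ann(x,s_l/L,4KLs_l)
\]
are disjoint, and that the noise is supported in the union of the $b_l$. Let $E_l$ be the event that:
\begin{itemize}
\item $\Ann(x,4Ks_l,4KLs_l)$ is good, with outer circuit $\Theta$;
\item $b_l$ is a switch, with circuit $\Theta_1$;
\item $\Ann(x,s_l/L,s_l)$ is good, with inner circuit $\Theta_2$;
\item $\Theta,\Theta_1,\Theta_2$ are wired.
\end{itemize}
This event depends only on the colours and the noise in $T_l$.

\begin{lemma}\label{lem:gain}
If all the $T_l$ lie in $\Ann(x,m,M)$, where $1\le m\le M$, then
\[
\Pro\big[X\in A_x(m,M),\text{ no }E_l\text{ occurs}\big]\le C(m/M)^{5/4}\exp\Big(-c\sum_la(b_l)\Big).
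\]
\end{lemma}

\begin{proof}
For $m\le\rho\le\rho'\le M$, put
\[
q(\rho,\rho')=(\rho'/\rho)^{5/4}\,\Pro\big[X\in A_x(\rho,\rho'),\text{ no }E_l\text{ with }T_l\subseteq\Ann(x,\rho,\rho')\text{ occurs}\big].
\]
Then $q\le C_1$, and $q(\rho,\rho'')\le q(\rho,\rho')q(\rho',\rho'')$ by independence. We claim that there is a constant $C_2$ such that
\begin{equation}\label{eq:claim}
q(\rho,\rho')>1/2\quad\Longrightarrow\quad\sum_{l:\,T_l\subseteq\Ann(x,\rho,\rho')}a(b_l)<C_2.
\end{equation}
Since $a(b_l)\le C$, we can cut $\Ann(x,m,M)$ into consecutive annuli whose sums, except the last one, lie in $[C_2,C_2+C]$. So the claim implies the lemma.

Suppose that $q(\rho,\rho')>1/2$. Fix $l$ with $T_l\subseteq\Ann(x,\rho,\rho')$, and put $\sigma=4Ks_l$. By submultiplicativity, $q(\sigma,\rho')\ge1/(2C_1)$. The configurations where $\Ann(x,\sigma,L\sigma)$ is bad contribute at most $C_1L^{-5/4}$ to $q(\sigma,\rho')$. We require $L^{5/4}\ge4C_1^2$. Then the following has probability at least $c(s_l/\rho')^{5/4}$: this annulus is good, the faces of $\Theta$ are joined to $\partial\Lambda(x,\rho')$ by four alternating arms, and no $E_{l'}$ with $l'<l$ and $T_{l'}\subseteq\Ann(x,\rho,\rho')$ occurs.

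In the same way, by \eqref{eq:four} and \eqref{eq:bad}, the following has probability at least $c(\rho/s_l)^{5/4}$: the annulus $\Ann(x,s_l/L,s_l)$ is good, and the faces of $\Theta_2$ are joined to $\Lambda(x,\rho)$ by four alternating arms. Finally, $b_l$ is a switch with probability at least $c\,a(b_l)$.

These three events are independent, and they do not involve the region between the circuits. By (F3), the circuits are then wired with conditional probability at least $c$. Since $U_{\Theta_1}(X)=1$, the wiring joins the inner arms to the outer ones. We have shown that, with probability at least $c\,a(b_l)(\rho/\rho')^{5/4}$, we have $X\in A_x(\rho,\rho')$ and $l$ is the first index in the sum \eqref{eq:claim} for which $E_l$ occurs. These events are disjoint for different $l$, so \eqref{eq:four} gives \eqref{eq:claim}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cap}}

Let $r=r_B$. Divide $B$ repeatedly into $K^2$ squares, as long as the side $s_k=K^{-k}r$ is at least $r_*$, and let $k_*\ge0$ be the last generation. Assign each hexagon of $B$ to one square of generation $k_*$ that it meets. In this proof, a square of the tree stands for the hexagons assigned to its descendants, and $a(b)$ refers to the restriction of $\bt$ to these. Order the children of every square, and order the hexagons lexicographically.

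In case S, put $\nu_i=t_i\Qu_{\bt_{<i}}(A_i(3B))$. In case P, let $\nu_i$ be the probability that $i$ is the first black hexagon of $R$ such that $A_i(3B)$ holds. In both cases, the total mass of $\nu$ is $a(B)$, and
\begin{equation}\label{eq:nu}
\nu_i\le Ct_ir^{-5/4}.
\end{equation}

\medskip\noindent\textbf{Step 1: The potential created by earlier squares.}
Fix a hexagon $j\in B$. For $1\le k\le k_*$, consider the square of generation $k$ that contains $j$. Let $\mathcal N_k(j)$ be the set of its siblings that come before it and whose centres are at distance at least $11Ls_k$ from its centre. Let $a_k$ be the maximum of $a$ over $\mathcal N_k(j)$, attained at $b_k$, with $a_k=0$ if this set is empty. We claim that, for $b\in\mathcal N_k(j)$,
\begin{equation}\label{eq:mass}
\nu(b)\le Ca_k\,(s_k/r)^{5/4}\exp\Big(-c\sum_{l<k}a_l\Big).
\end{equation}

For $k\le5$, this follows from $\nu(b)\le a(b)$ and $a_l\le C$. Otherwise, keep only the squares $b_l$ with $3\le l\le k-3$ and $l$ in the residue class modulo $3$ that has the largest sum of the $a_l$. They satisfy the geometric assumptions of Lemma~\ref{lem:gain}, with $x=j$, $m=3Ks_k$ and $M=r/2$. They all come before $b$, and $3b\subseteq\Lambda(j,m)$. So it suffices to show that
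\begin{equation}\label{eq:factor}
\nu(b)\le a(b)\,\Pro\big[X\in A_j(m,M),\text{ no }E_l\text{ occurs}\big].
\end{equation}

In case S, let $i\in b$. By monotonicity, we only increase $\nu_i$ if we remove all the noise except on the chosen $b_l$ and on the hexagons of $b$ before $i$. On $E_l$, we then have $U_\Theta(Y)=0$ whatever the colours in the hole of $T_l$, by \eqref{eq:series}. Thus $Y$ does not have four arms across $T_l$. This and independence give \eqref{eq:factor}.

In case P, suppose that $i\in b$ is black, that $A_i(3B)$ holds, and that $E_l$ occurs. The black arms of $i$ give $U_{\Theta_2}=1$. By \eqref{eq:series}, some black hexagon $i'\in R\cap b_l$ is pivotal for $U_\Theta$. The arms of $i$ join the faces of $\Theta$ to $\partial(3B)$, so $A_{i'}(3B)$ holds. Hence $i$ is not the first such hexagon. This gives \eqref{eq:factor} again, and \eqref{eq:mass} is proved.

Since $a_k\le C$, we have $\sum_ka_k\exp(-c\sum_{l<k}a_l)\le C$. As $|\mathcal N_k(j)|\le K^2$, we conclude that
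\begin{equation}\label{eq:potential}
\sum_{k=1}^{k_*}s_k^{-5/4}\sum_{b\in\mathcal N_k(j)}\nu(b)\le Cr^{-5/4}.
\end{equation}

\medskip\noindent\textbf{Step 2: The energy of $\nu$.}
Let $e_k=s_k^{-5/4}\sum\nu(b)^2$, where the sum is over generation $k$. Expand each term of $e_{k-1}$ as a sum over pairs of children. A child has at most $(23L)^2$ siblings within distance $11Ls_k$, itself included. For these pairs we use $2\nu(b)\nu(b')\le\nu(b)^2+\nu(b')^2$. By the choice of $K$, this gives
\[
e_{k-1}\le\frac12e_k+2\sum_j\nu_j\,s_k^{-5/4}\sum_{b\in\mathcal N_k(j)}\nu(b).
\]
By \eqref{eq:nu}, $e_{k_*}\le Cr^{-5/4}a(B)$. Summing over $k$ and using \eqref{eq:potential}, we get $\sum_ke_k\le Cr^{-5/4}a(B)$. Two hexagons within distance $s_k$ belong to squares of generation $k$ that are a bounded number of squares apart. Therefore
\[
\sum_{i,j}\nu_i\nu_jG(i,j)\le C\sum_ke_k\le C_3\,r^{-5/4}a(B).
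\]

\medskip\noindent\textbf{Step 3: Admissible weights.}
We may assume that $a(B)>0$. By Markov's inequality, the set $J$ of those $j\in B$ with $\sum_i\nu_iG(i,j)\le2C_3r^{-5/4}$ carries at least half of the mass of $\nu$. Let $j'$ be any hexagon, and let $j$ be a closest point to $j'$ in $J$. For $i\in J$, we have $|i-j|\le2|i-j'|$, so $G(i,j')\le2^{5/4}G(i,j)$. With \eqref{eq:nu}, this shows that $\mu=cr^{5/4}\nu\one_J$ is admissible for a small constant $c$. Hence $\kappa_\bt(B)\ge c\,a(B)/2$. \qed

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bound]
Since $|\widehat g_n(\{i\})|=p(i)/2$, formula \eqref{eq:fourier} gives
\begin{equation}\label{eq:levelone}
\COV_\bt(g_n)\ge\frac14\sum_i(1-t_i)p(i)^2.
\end{equation}
By \eqref{eq:static}, the sum of $p(b)^2$ over all the dyadic squares $b$ in a dyadic square $B$ is at most $C\sum_k4^k2^{-5k/2}p(B)^2\le Cp(B)^2$. So we only need to consider maximal light squares $B$.

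Suppose first that $r_B<4r_0$. A single weight $t_i$ is admissible, so $t_i\le\theta r_B^{5/4}\le1/2$ on $B$ if $\theta_0$ is small. Also $p(B)\le2^{|B|}\sum_{i\in B}p(i)$. The total contribution of these squares is therefore controlled by \eqref{eq:levelone}.

Suppose now that $r_B\ge4r_0$, and let $B'=\frac14B$. Let $\bw$ be $0$ on $B'$ and $1$ elsewhere, so that $F_\bw(B')=p(B')^2$ and $F_\bw(B)=p(B)^2$. Lemma~\ref{lem:local}(b) applies in $B'$ to the profiles $\bw+u\one_{B'}$ for $0\le u\le cr_B^{-3/4}$. Integrating \eqref{eq:fourier} over this range, we get
\[
\COV_\bw(g_n)\ge c\,p(B')^2\ge c\,p(B)^2.
\]
On the other hand, if $i\in B'$ is pivotal, then $A_i(3B')$ holds and $B$ is pivotal. By \eqref{eq:telescope}, independence and Proposition~\ref{prop:cap},
\[
\COV_\bw(g_n)-\COV_{\bw+\bt\one_{B'}}(g_n)\le a_{\mathrm S}(B')\,p(B)^2\le C\kappa_\bt(B')\,p(B)^2\le C\theta\,p(B)^2.
\]
If $\theta_0$ is small, it follows that
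\[
\sum_{\emptyset\ne S\subseteq B'}\widehat g_n(S)^2\prod_{i\in S}(1-t_i)=\COV_{\bw+\bt\one_{B'}}(g_n)\ge c\,p(B)^2.
\]
The sets $B'$ are disjoint for distinct maximal light squares. Summing over them and using \eqref{eq:fourier} ends the proof.
\end{proof}

\section{Application to the pivotal set}\label{sec:piv}

In this section we prove Theorem~\ref{thm:criterion}. By Theorem~\ref{thm:main} and \eqref{eq:static}, $\COV_\bt(g_n)\le C(\theta)(\ell(\bt)/n)^{1/2}$. Conversely, a light square of side at least $\delta n$ gives $\COV_\bt(g_n)\ge c(\delta)$. So (i) and (ii) are equivalent. It remains to compare (ii) with the behaviour of
\[
\mathcal E=\{\Piv\ne\emptyset,\ \Piv\cap R=\emptyset\}.
\]
Only case P of Section~\ref{sec:light} is used below.

\subsection{Proof that (ii) implies (iii)}\label{ssec:heavy}

\noindent\textbf{Step 1: Heavy squares are switches with positive probability.}
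Let $b$ be a large heavy square, with optimal weights $\mu$. Let $R'\subseteq R$ contain each $i\in b$ independently with probability $\mu_i$. Let $Z$ be the number of black $i\in R'$ such that $A_i(3b)$ holds. Then $\E[Z]\asymp\kappa_\bt(b)$. As in \eqref{eq:twopoint}, $\Pro[A_i(3b)\cap A_j(3b)]\le CG(i,j)r_b^{-5/4}$, so admissibility gives $\E[Z^2]\le C\,\E[Z]$. Hence $a(b)\ge\Pro[Z>0]\ge c$. By Lemma~\ref{lem:switch}, $b$ is a switch with probability at least $c$.

\medskip\noindent\textbf{Step 2: On $\mathcal E$, few good annuli surround a pivotal hexagon.}
Let $\mathcal B$ be the set of dyadic squares $B$, of centre $x$ and side $r$, such that $r/(16L)$ exceeds both $\ell(\bt)$ and a large constant, and $\Lambda(x,2Lr)\subseteq[0,n]^2$. For $B\in\mathcal B$, let $b_1,b_2$ be the dyadic squares of side $r/(16L)$ in two opposite corners of $B$. They are heavy. We define three events.
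\begin{itemize}
\item $\mathcal G_B$: the annulus $\Ann(x,r,Lr)$ is good, and its outer circuit $\Theta$ satisfies $g_n=U_\Theta$ for all colourings of the inside of $\Theta$.
\item $\mathcal K_B$: $\Piv\cap R\subseteq\Lambda(x,Lr)$.
\item $\mathcal D_B$: $\Piv\cap R$ meets both $b_1$ and $b_2$.
\end{itemize}
Condition on $\Theta$, on the colours on and outside it, and on $R\setminus\Lambda(x,Lr)$. This determines $\mathcal G_B$. Assume that it holds. Recolouring a hexagon outside $\Lambda(x,Lr)$ leaves $\Theta$ intact, so $\mathcal K_B$ now depends only on $U_\Theta$.

By Step 1 and (F3), with conditional probability at least $c$, both $b_1$ and $b_2$ are switches and their circuits are wired with $\Theta$. By \eqref{eq:series}, we then have $U_\Theta=1$ and $\mathcal D_B$. Exchanging black and white gives the same bound with $U_\Theta=0$. Therefore
\[
\Pro[\mathcal G_B\cap\mathcal E]\le\Pro[\mathcal G_B\cap\mathcal K_B]\le C\,\Pro[\mathcal K_B\cap\mathcal D_B].
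\]
On $\mathcal K_B\cap\mathcal D_B$, the set $\Piv\cap R$ meets $B$ and has diameter between $r/2$ and $3Lr$. So only a bounded number of these events can hold at once. If $N$ is the number of $B\in\mathcal B$ for which $\mathcal G_B$ holds, we obtain
\begin{equation}\label{eq:few}
\E[N\one_{\mathcal E}]\le C.
\end{equation}

\medskip\noindent\textbf{Step 3: If $\Piv\ne\emptyset$, then $N$ is large.}
Fix an integer $M$ and a negative power $\zeta$ of $2$. By \eqref{eq:boundary}, the probability that some pivotal hexagon lies within distance $\zeta n$ of $\partial[0,n]^2$ is at most $C\zeta^{1/2}$.

Consider the chains $B_1\supset\dots\supset B_M$ of dyadic squares where $B_k$ has side $(4L)^{-k}\zeta n$. The annuli attached in Step 2 to the squares of a chain are disjoint. By \eqref{eq:bad}, the probability that some chain has at least $9M/10$ bad annuli is at most
\[
\zeta^{-2}(4L)^{2M}\,2^M\,L^{-9M/4}\le\zeta^{-2}2^{-M},
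\]
provided $L\ge64^4$. This is our last requirement on $L$.

Outside these two events, suppose that there is a pivotal hexagon, and take a chain that contains it. All the annuli of this chain have four arms, so at least $M/10$ of them are good, and $\mathcal G_{B_k}$ holds for these. Under (ii), all the $B_k$ belong to $\mathcal B$ when $n$ is large. Thus $N\ge M/10$, and \eqref{eq:few} gives
\[
\limsup_{n\to\infty}\Pro[\mathcal E]\le C\zeta^{1/2}+\zeta^{-2}2^{-M}+C/M.
\]
We let $M\to\infty$ and then $\zeta\to0$. \qed

\subsection{Proof that (iii) implies (ii)}

Suppose that, for some $\delta>0$ and infinitely many $n$, there is a light square $B$ of side $r\ge\delta n$. Let $s=2^{-k}r$, where $k$ is a large integer that will depend only on $\delta$.

We first claim that some dyadic square $b\subset\frac12B$ of side $s$ satisfies
\begin{equation}\label{eq:verylight}
\kappa_\bt(b)\le(s/r)^{3/4}.
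\end{equation}
Otherwise, each of these $(r/2s)^2$ squares carries admissible weights of mass exactly $s^2r^{-3/4}$. Their sum $\mu$ has mass $r^{5/4}/4$ and satisfies $\mu\le4\bt$. Its potential at any hexagon $j$ is at most
\[
C+C\sum_bs^2r^{-3/4}\big(s+\operatorname{dist}(j,b)\big)^{-5/4}\le C.
\]
So $\kappa_\bt(B)\ge c$, which is impossible if $\theta_0$ is small. This proves the claim.

Let $z$ be the centre of $b$. Let $\beta$ be the probability that $\Lambda(z,r/8)\setminus3b$ is crossed by six disjoint arms of colours $1,1,0,1,1,0$ in cyclic order. By RSW, $\beta\ge c(k)$. We have the standard bound
\begin{equation}\label{eq:sixlower}
\Pro[\emptyset\ne\Piv\subseteq b]\ge c(\delta)\,\beta.
\end{equation}
Indeed, by separation of arms \cite{Nol08} and RSW, the six arms can be extended, at a cost $c(\delta)$, so that two black ones reach the left side, two reach the right side, and the white ones reach the top and the bottom. With probability at least $c$, the square of centre $z$ and side $s/(10L)$ is a switch for the profile $1$. At a further constant cost, we join each pair of black arms to one of its black faces, keeping the arms disjoint outside $b$, and we join the white arms to its white faces. Then $b$ contains a pivotal hexagon, and there are two crossings that are disjoint outside $b$. This gives \eqref{eq:sixlower}.

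Conversely, suppose that $g_n=1$, that $\Piv\subseteq b$, and that some $i\in R$ is pivotal. Then $i$ is black and $A_i(3b)$ holds. The white arms of $i$ cut $[0,n]^2$ into a left and a right part. By Menger's theorem, there are two disjoint black paths from the left side to $3b$ in the left part. Indeed, otherwise a single hexagon outside $3b$ would lie on every crossing, and it would be pivotal. The same holds on the right. So the six arms are present. The case $g_n=0$ is symmetric. By independence, Proposition~\ref{prop:cap} and \eqref{eq:verylight},
\[
\Pro[\Piv\subseteq b,\ \Piv\cap R\ne\emptyset]\le2a_{\mathrm P}(b)\,\beta\le C2^{-3k/4}\beta.
\]
For $k$ large in terms of $\delta$, this is at most half of the right-hand side of \eqref{eq:sixlower}. Hence $\Pro[\mathcal E]\ge c(\delta)\beta/2$ for infinitely many $n$, and (iii) fails. \qed

\begin{proof}[Proof of Corollary~\ref{cor:general}]
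For a deterministic $W\subseteq\mathcal H_n$, consider the three quantities in (i), (ii) and (iii) for the profile $\one_W$. They all lie in $[0,1]$. Theorem~\ref{thm:criterion} holds for all sequences, and therefore along subsequences, since one may use the profile $1$ for the other values of $n$. Arguing by contradiction, we see that for every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property: for $n$ large and every $W$, if one of the three quantities is at most $\varepsilon'$, then all are at most $\varepsilon$. So, with $W=R_n$, if one of them tends to $0$ in probability, then all do. The covariance and the probability in the corollary are the expectations of the first and the third quantity.
\end{proof}

\end{document}
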